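\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\rcd}{\mathrm{RCD}}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ap}{\hat P_{t,s}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Regularity of synthetic Ricci flows]
{Regularity of synthetic Ricci flows and the non-collapsing conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

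\begin{abstract}
Erbar, Li and Schultz studied rough and weak Ricci flows of metric measure
spaces and proved that, among smooth families of closed weighted manifolds,
both notions describe the weighted Ricci flow. We remove the smoothness
assumption for rough flows: every rough Ricci flow, compact or not, is a smooth
Ricci flow pulled back along the gradient of its weight. In particular, rough
non-collapsed Ricci flows are classical Ricci flows carrying a multiple of the
Hausdorff measure. This proves the non-collapsing conjecture of these authors
for rough flows. For weak flows we disprove it in every dimension $n\ge4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines which metric measure spaces can evolve by Ricci flow in
the heat flow sense of Erbar, Li and Schultz \cite{ELS}.

Optimal transport gives a meaning to Hamilton's equation
$\partial_tg_t=-2\Ric_{g_t}$ in the absence of a differentiable structure.
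McCann and Topping \cite{MT} identified the inequality
$\partial_tg_t\ge-2\Ric_{g_t}$ with Wasserstein contraction of the conjugate
heat flow. Sturm \cite{St18} and Kopfer and Sturm \cite{KS} built on this a
theory of super-Ricci flows of metric measure spaces. Following Sturm's work on
upper Ricci bounds \cite{St21}, the opposite inequality is expressed in
\cite{ELS} in two ways. One uses the heat flow and leads to \emph{rough} Ricci
flows. The other, which goes back to \cite{St18}, uses the entropy and leads to
\emph{weak} Ricci flows. See \cite{Survey} for a survey.

The main theorem of \cite{ELS} is a consistency statement: a \emph{smooth}
family of \emph{closed} weighted manifolds is a rough, or a weak, Ricci flow
exactly when $\partial_tg_t=-2\Ric_{f_t}$, where $\Ric_f=\Ric+\Hess f$. This
leaves open whether there are other solutions. Singularities of rough flows
have been excluded for particular models, namely cones \cite{ES} and spherical
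suspensions \cite{ELS}. Weak flows admit certain quotient singularities and
boundaries \cite{Li}. It is conjectured in \cite{ELS}, after Corollary~1.3,
that a weak or rough flow satisfying an additional dimension bound has a
multiple of the Hausdorff measure as its reference measure at almost every
time. We classify rough flows, and we decide the conjecture for both notions.

\subsection{Setting and main results}

Let $I$ be an open interval and $(X,d_t,\m_t)_{t\in I}$ a family of complete
separable geodesic metric measure spaces with full support, not reduced to a
point. Rough flows are defined under the following hypothesis
\cite[Assumption~2.5]{ELS}.
\begin{itemize}
\item[(A)] Each $(X,d_t,\m_t)$ is an $\rcd(K,N_0)$ space, $N_0<\infty$. We have
$|\log(d_t/d_s)|\le L|t-s|$ and $\m_t=e^{-V_t}\m$, where the $V_t$ are uniformly
bounded, uniformly Lipschitz, and $|V_t(x)-V_s(x)|\le L|t-s|$.
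\end{itemize}
Write $P_{t,s}$ for the heat propagator, $\ap$ for its dual on measures, and
$W_t$, $\ent_t$ for the $L^2$-Wasserstein distance and the relative entropy at
time $t$. The family is a \emph{rough Ricci flow} if it has the following two
properties.
\begin{itemize}
\item \emph{Rough super-Ricci flow:}
$W_s(\ap\delta_x,\ap\delta_y)\le d_t(x,y)$ for all $s\le t$ and $x,y\in X$.
\item \emph{Rough sub-Ricci flow:} for a.e.\ $t$ and all $\eps>0$ there is an
open cover $\{U_i\}$ such that, if $x,y\in U_i$ and $s<t$ is close enough to
$t$ (depending on $x,y$), then
\[W_s^2(\ap\delta_x,\ap\delta_y)\ge\big(1-\eps(t-s)\big)d_t^2(x,y).\]
\end{itemize}
It is called \emph{non-collapsed} if moreover, for some $N<\infty$, all
$s\le t$ and all $\mu,\nu\in\mathcal P_2(X)$,
\begin{equation}\label{eq:Nsuper}
W_s^2(\ap\mu,\ap\nu)\le W_t^2(\mu,\nu)-\frac2N\int_s^t
\big[\ent_r(\hat P_{t,r}\mu)-\ent_r(\hat P_{t,r}\nu)\big]^2\d r .
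\end{equation}

\begin{theorem}\label{thm:main}
Assume \textup{(A)}. Then \textup{(i)} below implies \textup{(ii)}, and the two
are equivalent if $X$ is compact.
\begin{itemize}
\item[(i)] $(X,d_t,\m_t)_{t\in I}$ is a rough Ricci flow.
\item[(ii)] There are a smooth complete solution $(M,g_t)_{t\in I}$ of
$\partial_tg_t=-2\Ric_{g_t}$ on a manifold without boundary, isometries
$\Phi_t:(X,d_t)\to(M,d_{g_t})$, and a continuous function $f$ on $I\times M$
with $f_t\in C^{1,1}_\loc$ locally uniformly in $t$, such that for all $t\in I$
\[(\Phi_t)_\#\m_t=e^{-f_t}\vol_{g_t},\qquad
\partial_t\Phi_t=-\nabla f_t\circ\Phi_t .\]
\end{itemize}
\end{theorem}

For smooth data, (ii) says that $\Phi_t^*g_t$ solves the weighted Ricci flow
equation. So Theorem~\ref{thm:main} is the rough part of
\cite[Theorem~1.1]{ELS} without the assumption that $X$ is a manifold, and with
no regularity beyond what the definition requires. It leads to a strong form of
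the conjecture.

\begin{theorem}\label{thm:nc}
Let $(X,d_t,\m_t)_{t\in I}$ be a rough non-collapsed Ricci flow. Then $X$ is a
smooth manifold without boundary of dimension $n\le N$, the $d_t$ are the
distances of a smooth Ricci flow on $X$, and $\m_t=c_t\mathcal H^n_{d_t}$ for
every $t\in I$, with constants $c_t>0$.
\end{theorem}

By \cite[Corollary~1.3]{ELS}, the compact rough non-collapsed Ricci flows are
therefore precisely the classical ones satisfying (A).

\medskip\emph{Static spaces.}
Part of the proof is local and applies to a single space. If $H_\tau$ is its
heat semigroup, Sturm's upper Ricci bound at $x_0$ is
\[\vartheta^*(x_0)=\limsup_{x,y\to x_0}\ \limsup_{\tau\searrow0}\
\frac1\tau\log\frac{d(x,y)}{W(H_\tau\delta_x,H_\tau\delta_y)} .\]

\begin{theorem}\label{thm:static}
Let $(X,d,\m)$ be an $\rcd(K,N_0)$ space, $N_0<\infty$, and let
$\vartheta^*(x_0)<\kappa<\infty$. Then a neighbourhood of $x_0$ is a weighted
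Riemannian manifold $(U,g,e^{-f}\vol_g)$ without boundary. In harmonic charts
$g,f\in W^{2,p}_\loc$ for all $p<\infty$, and
\begin{equation}\label{eq:static}
Kg+\tfrac1{N_0}\,df\otimes df\le\Ric_f\le\kappa g\qquad\text{a.e.}
\end{equation}
\end{theorem}

In particular the tangent cone at $x_0$ is Euclidean. This extends the cone
rigidity of Erbar and Sturm \cite{ES} to arbitrary points of $\rcd$ spaces.
Within that class it confirms the expectation in \cite{Li} that
$\vartheta^*=+\infty$ at conic singularities and at boundary points.

\medskip\emph{Weak flows.}
We only need these for families that are constant in time. If $(X,d,\m)$ is
$\rcd(0,N)$, the constant family satisfies (A) and is a weak $N$-super-Ricci
flow \cite[Section~6]{ELS}. It is then a \emph{weak non-collapsed Ricci flow} if
for each $\eps>0$ there is an open cover $\{U_i\}$ such that any non-empty open
sets $V_0,V_1\subset U_i$ contain the supports of the endpoints of a
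Wasserstein geodesic $(\mu^a)_{a\in[0,1]}$ with
\begin{equation}\label{eq:weak}
\partial_a\ent(\mu^a)|_{a=1-}-\partial_a\ent(\mu^a)|_{a=0+}
\le\eps W^2(\mu^0,\mu^1).
\end{equation}

\begin{theorem}\label{thm:weak}
Let $n\ge4$ and $n<N<\infty$. There are a continuous Riemannian metric $g$ on
$\mathbb S^n$, as close as we wish to the round one in $C^0$, and a Borel
function $f:\mathbb S^n\to[0,1]$, not a.e.\ constant, such that
$(\mathbb S^n,d_g,e^{-f}\vol_g)$ is an $\rcd(0,N)$ space whose constant family
is a weak non-collapsed Ricci flow. Its measure is not a multiple of a
Hausdorff measure.
\end{theorem}

We do not know whether such examples exist in dimensions two and three.

\subsection{Heuristics and related work}

The sub-Ricci flow condition bounds from below the cost of \emph{every}
coupling of two heat kernels, and we test it with two couplings. The product
coupling bounds the Laplacian of $d_t^2$ on $X\times X$ from below. With
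Laplacian comparison, this makes the Laplacians of distance functions bounded,
and a manifold structure follows. An almost parallel coupling, expanded near
the diagonal, then bounds the Ricci tensor from above. So far we know the
equation at almost every time, in charts with no uniformity in $t$. A harmonic
radius estimate supplies the uniformity, and coordinates solving the heat
equation turn the flow into a strictly parabolic system.

The passage from bounded Laplacians of distance functions to a $W^{1,p}$ metric
is due to Anderson and Cheeger \cite{AC} for manifolds and to Honda and Zhang
\cite{HZ} for $\rcd$ spaces. Both assume a positive injectivity radius.
Proposition~\ref{prop:charts} is a local variant of their result, proved along
the same lines. Honda and Zhang also show that a positive injectivity radius
together with a Bochner identity forces a static space to be a smooth soliton.
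Neither hypothesis is given in our situation. Lemma~\ref{lem:radius} adapts
Anderson's harmonic radius argument \cite{An}, and the caloric coordinates are
a local form of DeTurck's trick \cite{DeT}.

The weak condition, in contrast, tests only a dense family of thin tubes. We
make the weight constant along the axis of such a tube and pay for this with
the curvature of a slightly conical metric. The idea of exchanging cone angle
for a weight at a dense set of places comes from Hupp, Naber and Wang
\cite{HNW}. We then flatten the tube by a cut-off as in Gao and Yau \cite{GY};
compare B\"ar and Hanke \cite{BH}.

\medskip\noindent\textbf{Plan of the paper.}
Section~\ref{sec:pre} lists the tools and compares the dynamic and static heat
flows. Section~\ref{sec:slices} constructs charts on a time slice.
Section~\ref{sec:eq} derives the flow equation and proves
Theorem~\ref{thm:static}. Theorems~\ref{thm:main} and~\ref{thm:nc} are proved
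in Section~\ref{sec:smooth}, and Theorem~\ref{thm:weak} in
Section~\ref{sec:weak}.

\section{Preliminaries}\label{sec:pre}

Repeated indices are summed. Statements involving $L^p$ or $W^{k,p}$ are meant
for all $p\in[2,\infty)$. We use linear elliptic and parabolic theory as in
\cite{GT,LSU}.

\subsection{Calculus on $\rcd$ spaces}

An $\rcd(K,N_0)$ space $(X,d,\m)$ is proper, locally doubling, and satisfies a
local Poincar\'e inequality. We write
$\Gamma(u,w)=\langle\nabla u,\nabla w\rangle$, $\Gamma(u)=\Gamma(u,u)$ and
$d_y=d(y,\cdot)$. We shall use the following facts.
\begin{itemize}
\item[(R1)] For Lipschitz $u$, $|\nabla u|$ equals the local slope a.e., and
Gram matrices $(\Gamma(u_i,u_j))$ have a.e.\ rank at most a constant depending
only on the space \cite{Ch}. An a.e.\ bound for $|\nabla u|$ on $B_{3r}(x)$
bounds the Lipschitz constant on $B_r(x)$.

\item[(R2)] For $\tau\le1$ the heat kernel satisfies \cite{JLZ,Da}
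\[\big(h_\tau+\sqrt\tau\,|\nabla h_\tau|+\tau|\Delta h_\tau|\big)(x,y)
\le C\,\m(B_{\sqrt\tau}(x))^{-1}e^{-d^2(x,y)/C\tau}.\]
The product $X\times X$ is $\rcd(K,2N_0)$ and has the product heat kernel
\cite{EKS}.

\item[(R3)] If $U$ is bounded and open, then $\Delta d_y^2\le C$ on $U$ in
distributions, uniformly in $y\in U$ \cite{Gi15}. If $w$ is locally Lipschitz
with polynomial growth and $\liminf_{\tau\to0}(H_\tau w-w)/\tau\ge-C$ at every
point of $U$, then $\Delta w\ge-C$ on $U$ in distributions \cite{GMS}.

\item[(R4)] Let $u$ be locally Lipschitz with $\Delta u\in L^2_\loc$ on an open
set. Then $\Hess u\in L^2_\loc$, and for two such functions
$|\nabla\Gamma(u,w)|\le|\Hess u||\nabla w|+|\Hess w||\nabla u|$. For Lipschitz
$\varphi\ge0$ with compact support in the open set, put
$\dv(\varphi\nabla u)=\varphi\Delta u+\Gamma(\varphi,u)$ and
\[\Gamma_2(u;\varphi)=\int\Big[-\tfrac12\Gamma(\varphi,\Gamma(u))
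+\Delta u\,\dv(\varphi\nabla u)\Big]\d\m .\]
Then $\Gamma_2(u;\varphi)-K\int\varphi\Gamma(u)\d\m$ dominates both
$\int\varphi|\Hess u|^2\d\m$ and $\frac1{N_0}\int\varphi(\Delta u)^2\d\m$
\cite{Gi18,EKS}.

\item[(R5)] If moreover $\Delta u\in L^\infty_\loc$, then
$b=\pm\varphi\nabla u$ has a regular Lagrangian flow \cite{AT}. In particular,
given countably many Lipschitz functions $w$, a.e.\ point is the starting point
of a curve $\gamma$ with speed at most $\|b\|_\infty$ and
$(w\circ\gamma)'=\pm(\varphi\,\Gamma(u,w))\circ\gamma$ a.e.

\item[(R6)] The geodesic $\gamma_{xy}:[0,1]\to X$ from $x$ to $y$ is unique for
a.e.\ $(x,y)$. For Borel $G\ge0$ and $r\le1$ the segment inequality \cite{vR}
reads
\[\int_{B_r}\int_{B_r}\int_0^1G(\gamma_{xy}^a)\d a\d\m(x)\d\m(y)
\le C\,\m(B_r)\int_{B_{2r}}G\d\m .\]
\end{itemize}

\subsection{Time-dependent heat flows}

Assume (A). By \cite{KS}, \cite[Theorem~2.6]{ELS}, $u_t=P_{t,s}\phi$ is the
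unique solution in $L^2$ of $\partial_tu=\Delta_tu$, $u_s=\phi$. It is given by
a continuous Markov kernel with a Gaussian upper bound. It follows that
$P_{t,s}\to\id$ strongly in $L^2$ as $s\nearrow t$, and differentiating
$\int u_t^2\d\m_t$ gives
\begin{equation}\label{eq:L2}
\|P_{t,s}\|_{L^2(\m_s)\to L^2(\m_t)}\le e^{L(t-s)/2}.
\end{equation}
By (R1), $\Gamma_s(u)\le e^{2L|t-s|}\Gamma_t(u)$ for all $s,t$. On a rough
super-Ricci flow, Kuwada's duality \cite{Ku} gives for bounded Lipschitz $\phi$
\begin{equation}\label{eq:grad}
\Lip_t(P_{t,s}\phi)\le\Lip_s(\phi),\qquad
\Gamma_t(P_{t,s}\phi)\le P_{t,s}\Gamma_s(\phi).
\end{equation}

Until the end of Section~\ref{sec:sub}, the family is either a rough
super-Ricci flow or constant in time. We fix $t$ and put $\tau=t-s$ and
$D=d_t^2$. Objects without a time index, including $H_\tau$ and $\m$, refer to
the slice at time $t$.

\begin{lemma}\label{lem:freeze}
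For $\tau\le1$ and Lipschitz $\phi$ we have
$|P_{t,s}\phi-H_\tau\phi|\le C\Lip(\phi)\,\tau^{3/2}$ everywhere. Consequently,
for fixed $x,y$ and any couplings $\pi_\tau$ of $H_\tau\delta_x$ and
$H_\tau\delta_y$,
\begin{equation}\label{eq:coupling}
W_s^2(\ap\delta_x,\ap\delta_y)\le\int d_s^2\d\pi_\tau+o(\tau).
\end{equation}
\end{lemma}

\begin{proof}
There is nothing to prove for a constant family. By the Gaussian bounds we may
assume that $\phi$ has compact support. Let $\Lip\phi=1$, fix $x$, and set
$v_r=P_{r,s}\phi-\phi(x)$ and $k_r=h_{t-r}(x,\cdot)$. By \eqref{eq:grad} and
the Gaussian bound, $|\nabla v_r|\le C$ and $|v_r|\le C(d_x+\sqrt\tau)$. The
function $J(r)=\int v_rk_r\d\m_r$ is locally absolutely continuous on $(s,t)$,
with
\[J(t-)=P_{t,s}\phi(x)-\phi(x),\qquad
J(s+)=H_\tau\phi(x)-\phi(x)+O(\tau^{3/2}),\]
\[J'(r)=-\int\big[\Gamma_r(v_r,k_r)+v_r\Delta_tk_r\big]\d\m_r
-\int v_rk_r\,\partial_rV_r\d\m_r .\]
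The first integral would vanish if $\Gamma_r,\m_r$ were replaced by
$\Gamma_t,\m_t$. Hence, by (R2),
\[|J'(r)|\le C(t-r)\int\big(|\nabla k_r|+|v_r||\Delta_tk_r|\big)\d\m_t
+C\int|v_r|k_r\d\m_t\le C\sqrt\tau .\]
This proves the first claim. Equivalently, the $L^1$-Wasserstein distance
between $\ap\delta_x$ and $H_\tau\delta_x$ is $O(\tau^{3/2})$. By gluing,
$\pi_\tau$ is within $L^1$-Wasserstein distance $O(\tau^{3/2})$ of a coupling
of $\ap\delta_x$ and $\ap\delta_y$. Test with the Lipschitz function
$\min\{d_s^2,(d(x,y)+1)^2\}$. The remaining part of $d_s^2$ contributes
$o(\tau)$, since the marginals have Gaussian tails.
\end{proof}

\section{Regularity of time slices}\label{sec:slices}

We say that $(S_\kappa)$ holds on a bounded open set $U$ at time $t$ if
\begin{equation}\tag{$S_\kappa$}
\liminf_{s\nearrow t}\frac{W_s^2(\ap\delta_x,\ap\delta_y)-D(x,y)}{t-s}
\ge-2\kappa D(x,y)\qquad\text{for all }x,y\in U .
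\end{equation}
On a rough Ricci flow, such sets cover $X$ for a.e.\ $t$ and every $\kappa>0$.
In Theorem~\ref{thm:static}, $(S_\kappa)$ holds near $x_0$.

\subsection{The product coupling}

\begin{lemma}\label{lem:lap}
If $(S_\kappa)$ holds on $U$, then $|\Delta d_y^2|\le C$ on $U$, uniformly in
$y\in U$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:coupling} to $H_\tau\delta_x\otimes H_\tau\delta_y$ and use
$d_s^2\le e^{2L\tau}D$. We get
$\liminf_{\tau\to0}(H^{X\times X}_\tau D-D)/\tau\ge-C_0$ at every point of
$U\times U$. By (R3), $\Delta_{X\times X}D\ge-C_0$ there. Let
$\varphi,\psi\ge0$ be Lipschitz, with compact support in $U$ and integral one.
Testing with $\varphi\otimes\psi$ gives
\[\int\langle\Delta d_y^2,\varphi\rangle\,\psi(y)\d\m(y)
+\int\langle\Delta d_x^2,\psi\rangle\,\varphi(x)\d\m(x)\ge-C_0 .\]
By Laplacian comparison the second term is at most a constant $C_1$. The map
$y\mapsto d_y^2$ is weakly continuous into $W^{1,2}_\loc$. Letting $\psi\m$
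concentrate at a point $y\in U$, we obtain
$-C_0-C_1\le\Delta d_y^2\le C_1$.
\end{proof}

\subsection{Harmonic charts}

A \emph{chart} is a locally bi-Lipschitz homeomorphism from an open subset of
$X$ onto an open set $\Omega\subset\R^n$, and we identify the two sets. It is
\emph{harmonic} if $\Delta x^i=0$ for the Laplacian of $(X,d,\m)$. We put
$g^{ij}=\Gamma(x^i,x^j)$ and write $g=(g_{ij})$ for the inverse matrix.

\begin{proposition}\label{prop:charts}
Suppose that $|\Delta d_y^2|\le C$ on $U$ for all $y\in U$. Then every
$x_0\in U$ lies in a harmonic chart $\Omega\subset U$ in which
$\m=\sigma\d x$, both $g$ and $\sigma$ are positive and of class
$W^{1,p}_\loc$, and $d$ is locally the distance of $g$. Moreover
$\Delta=g^{ij}\partial_i\partial_j$ and
$D\in W^{2,p}_\loc(\Omega\times\Omega)$.
\end{proposition}

\begin{proof}
Let $B_{6R}(x_0)\Subset U$ and $Y=\{y:R\le d(x_0,y)\le3R\}$.

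\emph{Step 1: Angles.} Apply (R4) to $d_y$, $y\in Y$, with a cut-off at scale
$r$. Since $\Gamma(d_y)=1$ and $\Delta d_y$ is bounded near $x_0$, we get
\begin{equation}\label{eq:morrey}
\fint_{B_r(x)}|\Hess d_y|^2\d\m\le C/r
\qquad\text{for }x\in B_{R/2}(x_0),\ r\le R/8 .
\end{equation}
By the Poincar\'e inequality and telescoping, the functions $\Gamma(d_y,d_z)$,
$y,z\in Y$, are uniformly $C^{1/2}$ on $B_{R/4}(x_0)$.

\emph{Step 2: Extension of geodesics.} We claim that
\begin{equation}\label{eq:extend}
\text{for all }p\ne q\text{ in }B_{R/2}(x_0)\text{ there is }y\in Y
\text{ with }d_y(p)-d_y(q)=d(p,q).
\end{equation}
Apply (R5) to $\varphi\nabla d_p$, where $0\le\varphi\le1$ is supported in
$U\setminus\{p\}$ and equals $1$ on $\{d(p,q)/2\le d_p\le4R\}$. Flowing for
time $2R$ from a.e.\ $q'$ near $q$, we reach a point $y'$ with
$d(q',y')\le2R$ and $d(p,y')=d(p,q')+2R$. Any limit point of $y'$ as $q'\to q$
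has the required property.

\emph{Step 3: Distance charts.} By (R1) and Step~1, the positive semidefinite
kernel $\Gamma(d_y,d_z)(x_0)$ on $Y\times Y$ has finite rank $n\ge1$. Choose
$u=(d_{y_1},\dots,d_{y_n})$ whose Gram matrix $g^{ij}$ is invertible at, and
hence near, $x_0$. For each $y\in Y$ there is $a\in\R^n$, bounded independently
of $y$, with $\Gamma(d_y-a\cdot u)(x_0)=0$. By Step~1 and (R1), $d_y-a\cdot u$
is $Cr^{1/4}$-Lipschitz on $B_r(x_0)$. Now \eqref{eq:extend} gives
\[d(p,q)\le C|u(p)-u(q)|+Cr^{1/4}d(p,q)\qquad\text{for }p,q\in B_r(x_0).\]
So $u$ is bi-Lipschitz on $B_r(x_0)$ for small $r$.

It is also open. By (R5), the Arzel\`a--Ascoli theorem and continuity of
$g^{ij}$, from every $q\in B_r(x_0)$ and for each $i$ and each sign there
starts a curve along which $(u^j)'=\pm g^{ij}$ for all $j$. Thus
$|u-\xi|^2$ can have a local minimum only where $u=\xi$. If $\xi$ is close to
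$u(q_0)$, the minimum over a small closed ball around $q_0$ is attained in the
open ball, so $\xi$ lies in the image.

\emph{Step 4: The measure.} Work in the chart $u$. For $\phi\in C^\infty_c$ the
chain rule gives $\partial_i\phi=g_{ij}\Gamma(\phi,u^j)$. Hence
\[\int\partial_i\phi\d\m=-\int\phi\,b_i\d\m,\qquad
b_i=g_{ij}\Delta u^j+\Gamma(g_{ij},u^j),\]
and $\fint_{B_r}|b|\d\m\le Cr^{-1/2}$ by \eqref{eq:morrey}. Let
$\sigma_r=\chi_r*\m$ for a standard mollifier $\chi_r$. Since
$\partial_r\chi_r(z)=-\partial_i(\chi_r(z)z^i/r)$, this identity and doubling
give $|\partial_r\sigma_r|+|\partial_x\sigma_r|\le Cr^{-1/2}\sigma_r$. So
$\log\sigma_r$ converges locally uniformly to a $C^{1/2}$ function
$\log\sigma$, and $\m=\sigma\d x$. By mollification,
$\Gamma(\phi)=g^{ij}\partial_i\phi\,\partial_j\phi$ for all Lipschitz $\phi$.
Thus $\Delta=\sigma^{-1}\partial_i(\sigma g^{ij}\partial_j)$, and by (R1) $d$
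is locally the distance of $g$.

\emph{Step 5: Harmonic charts.} Solve the Dirichlet problem with boundary
values $u$ on a small coordinate ball around $x_0$. By the $C^{1,1/2}$ Schauder
estimate the solution is a harmonic chart $\Omega$ near $x_0$, in which $g$ and
$\sigma$ are again $C^{1/2}$. Harmonicity means
\begin{equation}\label{eq:harm}
\partial_i(\sigma g^{ij})=0,
\end{equation}
so $\Delta=g^{ij}\partial_i\partial_j$ on $W^{2,2}_\loc$. Furthermore,
\begin{equation}\label{eq:W2p}
w\in W^{1,2}_\loc,\quad\Delta w\in L^p_\loc\quad\Longrightarrow\quad
w\in W^{2,p}_\loc ,
\end{equation}
with estimates. Indeed, on a ball solve
$g^{ij}\partial_i\partial_jw_k=\Delta w$ in $W^{2,p}$ with mollifications of
$w$ as boundary data \cite[Theorem~9.15]{GT}. The $w_k$ are weak solutions, so
they converge to $w$ in $W^{1,2}$, and the interior $W^{2,p}$ estimates pass to
the limit. The same argument on $\Omega\times\Omega$ gives
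$D\in W^{2,p}_\loc$.

\emph{Step 6: First derivatives of $g$.} By \eqref{eq:W2p}, the family
$\{d_y\}_{y\in Y}$ is bounded in $W^{2,p}$, and hence compact in $C^1$, near
$x_0$. Let $v$ be a unit vector at $x_0$. Apply \eqref{eq:extend} with $q=x_0$
and $p=x_0+hv$ and let $h\searrow0$. We find $y\in Y$ with
$\partial_vd_y(x_0)=1$, that is, $\nabla d_y(x_0)=v$. So we can select
$n(n+1)/2$ points $y$ for which the equations
$g^{ij}\partial_id_y\,\partial_jd_y=1$ form an invertible linear system for
$g^{ij}$ near $x_0$. Its coefficients are in $W^{1,p}$. After shrinking
$\Omega$ we have $g\in W^{1,p}_\loc$, and then $\sigma\in W^{1,p}_\loc$ by
\eqref{eq:harm}.
\end{proof}

\section{The Ricci flow equation}\label{sec:eq}

On a rough Ricci flow, Section~\ref{sec:slices} provides an atlas of $X$. The
dimension $n$ is constant because $X$ is connected. By (A), a chart at one time
is a chart at every time $s$. It carries the measurable metric $g_s$ with
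$g_s^{ij}=\Gamma_s(x^i,x^j)$, and $s\mapsto g_s$ is locally Lipschitz into
$L^\infty_\loc$. Put $\dot D(r,x,y)=\partial_rd_r^2(x,y)$, which exists a.e.\
and satisfies $|\dot D|\le2Ld_r^2$. We call $t$ \emph{regular} if:
\begin{itemize}
\item the sub-Ricci flow condition holds at $t$ for every $\eps>0$;
\item $\dot g=\partial_sg_s|_{s=t}$ exists in $L^2_\loc$ (then
$-2Lg\le\dot g\le2Lg$);
\item for a.e.\ $(x,y)$ the derivative $\dot D(t,x,y)$ exists, and $(t,x,y)$ is
a Lebesgue point of $\dot D$ with respect to the cylinders
$(t-r^2,t+r^2)\times B_r(x)\times B_r(y)$.
\end{itemize}
Almost every $t$ is regular, by Lebesgue's theorem in locally doubling spaces
and Fubini's theorem. In this section $t$ is regular, or else the family is
constant and $\dot g=0$, $\dot D=0$.

\subsection{Rough sub-Ricci flow}\label{sec:sub}

Let $(S_\kappa)$ hold on $U$, and let $\Omega\subset U$ be a chart from
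Proposition~\ref{prop:charts}. Let $(e_k)$ be a $g$-orthonormal frame of class
$W^{1,p}_\loc$, for instance the columns of $g^{-1/2}$. For
$\theta\in[0,1]$ define on $\Omega\times\Omega$
\[\mathcal L_\theta=g^{ij}(x)\partial_{x^i}\partial_{x^j}
+g^{ij}(y)\partial_{y^i}\partial_{y^j}
+2\theta\,e_k^i(x)e_k^j(y)\partial_{x^i}\partial_{y^j}.\]

\begin{lemma}\label{lem:parallel}
We have $\mathcal L_1D\ge\dot D-2\kappa D$ a.e.\ on $\Omega\times\Omega$.
\end{lemma}

\begin{proof}
Fix $x\in\Omega$ and $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ near $x$. For
$\zeta\in\R^n$ let $\phi_\tau(z)=\chi(z)e^{i\zeta\cdot(z-x)/\sqrt\tau}$. Then
$\tau\Delta\phi_\tau=-g^{jl}\zeta_j\zeta_l\phi_\tau+O(\sqrt\tau)$. Therefore,
uniformly in $a\in[0,1]$,
\[\partial_aH_{a\tau}\phi_\tau(x)
=-g^{jl}(x)\zeta_j\zeta_l\,H_{a\tau}\phi_\tau(x)+o(1).\]
So, in the variable $(z-x)/\sqrt\tau$, the measure $H_\tau\delta_x$ converges
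weakly to the centred Gaussian with covariance $2g^{-1}(x)$. By (R2) the
rescaled kernels are equicontinuous with Gaussian decay. Hence the convergence
holds in total variation, with uniformly integrable second moments. Also
$\int\chi(z)(z-x)\d H_\tau\delta_x(z)=o(\tau)$, because the integrand has a
bounded Laplacian which vanishes near $x$.

Since $D\in W^{2,p}_\loc$, it has a second order Taylor expansion at a.e.\
$(x,y)$. Fix such a pair which is also a Lebesgue point as above. Let
$\theta<1$, and let $\eta,\eta'$ be jointly Gaussian standard vectors with
$\mathbb E[\eta_k\eta'_l]=\theta\delta_{kl}$. The law $\Pi$ of
$\sqrt2\,(\eta_ke_k(x),\eta'_ke_k(y))$ has a bounded density and couples the
two limiting Gaussians. Gluing $\Pi$ with maximal couplings of the marginals
gives couplings $\pi_\tau$ of $H_\tau\delta_x$ and $H_\tau\delta_y$ whose
rescalings converge to $\Pi$ in total variation. Taylor expansion gives
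\[\int D\d\pi_\tau=D(x,y)+\tau\mathcal L_\theta D(x,y)+o(\tau).\]
The Lebesgue point property, the bounded density of $\Pi$ and the bound on
$\dot D$ give
\[\int(D-d_s^2)\d\pi_\tau=\int_s^t\!\int\dot D(r,\cdot,\cdot)\d\pi_\tau\d r
=\tau\dot D(t,x,y)+o(\tau).\]
By \eqref{eq:coupling} and $(S_\kappa)$ we get
$\mathcal L_\theta D-\dot D\ge-2\kappa D$ at $(x,y)$. Let $\theta\to1$.
\end{proof}

\begin{lemma}\label{lem:diag}
For every constant vector $v\in\R^n$ we have, in distributions on $\Omega$,
\begin{equation}\label{eq:diag}
\Delta\big(g(v,v)\big)+4e_k^i(\partial_ig)(\partial_ve_k,v)
+2g(\partial_ve_k,\partial_ve_k)\ge(\dot g-2\kappa g)(v,v).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega'\Subset\Omega''\Subset\Omega$, and for small $h>0$ define
$F_h(x,v)=h^{-2}D(x,x+hv)$ on $\Omega'\times B_1$. Then
$F_h\to F:=g_x(v,v)$ uniformly. Write $\gamma$ for the geodesic from $x$ to
$x+hv$. Covering $\Omega'$ by balls of radius comparable to $h$, (R6) yields
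\begin{equation}\label{eq:segment}
\int_{\Omega'}\int_{B_1}\int_0^1G(\gamma^a)\d a\d v\d x
\le C\int_{\Omega''}G\d x .
\end{equation}

\emph{The left-hand side.} Clearly $|\partial_vF_h|\le C$. Using the translate
$\gamma+z$ as a competitor, we get
\[F_h(x+z,v)-F_h(x,v)\le C\int_0^1|g(\gamma^a+z)-g(\gamma^a)|\d a,\]
and likewise with $x$ and $x+z$ exchanged. By \eqref{eq:segment},
$\partial_xF_h$ is bounded in $L^2$. So $F_h\to F$ weakly in $W^{1,2}$. With
$E_k=(e_k(x+hv)-e_k(x))/h$, the linear change of variables $y=x+hv$ gives
\[h^{-2}\mathcal L_1D=g^{ij}(x)\partial_{x^i}\partial_{x^j}F_h
+2e_k^i(x)E_k^j\,\partial_{x^i}\partial_{v^j}F_h
+E_k^iE_k^j\,\partial_{v^i}\partial_{v^j}F_h .\]
Multiply by a test function. Integrate by parts once, in $x$ for the first term
and in $v$ for the other two. We have $E_k\to\partial_ve_k(x)$ and
$\partial_{v^j}E_k=(\partial_je_k)(x+hv)\to\partial_je_k(x)$ strongly in $L^p$.
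So we may pass to the limit, and we obtain the left-hand side of
\eqref{eq:diag}.

\emph{The right-hand side.} Choose a sequence $s\nearrow t$ along which
$(g_t-g_s)/(t-s)\to\dot g$ a.e. By \eqref{eq:segment}, a.e.\ $\gamma$ spends
zero time in a given null set. Differentiating a countable dense family of
$d_s$-distance functions along $\gamma$, we get
$d_s^2(x,x+hv)\le\int_0^1g_s(\dot\gamma,\dot\gamma)\d a$. At time $t$ equality
holds. Hence
\[\dot D(t,x,x+hv)\ge\int_0^1\dot g(\dot\gamma,\dot\gamma)\d a
\qquad\text{for a.e.\ }(x,v).\]
The function $\dot\gamma/h$ has mean $v$, and its mean square with respect to
$g_x$ tends to $g_x(v,v)$. So $\dot\gamma/h\to v$ in $L^2(0,1)$. It follows
that $h^{-2}\int_0^1\dot g(\dot\gamma,\dot\gamma)\d a\to\dot g_x(v,v)$ in
$L^1(\Omega'\times B_1)$. This is clear if $\dot g$ is continuous, and the
general case follows by $L^1$-approximation and \eqref{eq:segment}.

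Lemma~\ref{lem:parallel} now gives \eqref{eq:diag} as distributions in $(x,v)$.
Both sides are quadratic forms in $v$, so it holds for each $v$.
\end{proof}

\begin{proposition}\label{prop:sub}
Write $\m=e^{-f}\vol_g$ in $\Omega$. Then $g,f\in W^{2,p}_\loc$, and a.e.
\begin{equation}\label{eq:twosided}
Kg+\tfrac1{N_0}\,df\otimes df\le\Ric_f\le\kappa g-\tfrac12\dot g .
\end{equation}
\end{proposition}

\begin{proof}
Apply (R4) to the linear functions, which are harmonic. It shows that the
entrywise Laplacian $\Delta(g^{-1})$ is a matrix-valued measure with
$\Delta(g^{-1})\ge2Kg^{-1}$. As $g$ is continuous and in $W^{1,p}_\loc$, the
chain rule applies:
\begin{equation}\label{eq:inverse}
\Delta g=-g\,\Delta(g^{-1})\,g+2g^{ij}\,\partial_ig\,g^{-1}\partial_jg .
\end{equation}
So $\Delta(g(v,v))$ is bounded above by an $L^p_\loc$ function. By
\eqref{eq:diag} it is also bounded below by one. Thus $g\in W^{2,p}_\loc$ by
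\eqref{eq:W2p}, and $\sigma,f\in W^{2,p}_\loc$ by \eqref{eq:harm}. By smooth
approximation we now have Bochner's identity
\begin{equation}\label{eq:bochner}
\Gamma_2(u;\varphi)=\int\varphi\big[|\Hess u|^2
+\Ric_f(\nabla u,\nabla u)\big]\d\m,\qquad u\in W^{2,p}_\loc .
\end{equation}
Combine it with the dimensional inequality in (R4) for all quadratic
polynomials $u$ with rational coefficients. At a.e.\ point the resulting
inequality holds for every $2$-jet. Jets with $\Hess u=0$ have
$\Delta u=-\langle\nabla f,\nabla u\rangle$, and they give the lower bound in
\eqref{eq:twosided}.

For the upper bound we evaluate \eqref{eq:diag} at a point where, after a
linear change of coordinates, $e_i=\partial_i$. Let $B_i$ be the matrix of
Christoffel symbols $(\Gamma^k_{il})_{k,l}$ and let $\omega_i=\nabla_ve_i$.
Then $\partial_ig=B_i+B_i^T$ and $\partial_ve_i=\omega_i-B_iv$. The Hessian of
$x\mapsto v\cdot x$ has rows $-B_i^Tv$. By \eqref{eq:inverse} and
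\eqref{eq:bochner},
\[\Delta\big(g(v,v)\big)=2\sum_i\big(|(B_i+B_i^T)v|^2-|B_i^Tv|^2\big)
-2\Ric_f(v,v).\]
So the left-hand side of \eqref{eq:diag} equals
\[2\sum_i\big(|B_i^Tv+\omega_i|^2-|B_i^Tv|^2\big)-2\Ric_f(v,v)
=2\sum_i|\nabla_ve_i|^2-2\Ric_f(v,v).\]
The cross term vanishes because $(B_i^Tv)_l$ is symmetric and $(\omega_i)_l$ is
skew in $i,l$. (This identity is familiar from the theory of stochastic flows
\cite{ELL}.) Using the countably many frames $g^{-1/2}\exp A(x)$, with $A$
skew and affine with rational coefficients, we get the inequality at a.e.\
point for every $1$-jet of such a frame. Choose one with $\nabla e_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
Apply Lemma~\ref{lem:lap} and Propositions~\ref{prop:charts}
and~\ref{prop:sub} to the constant family.
\end{proof}

\subsection{Rough super-Ricci flow}

\begin{proposition}\label{prop:eq}
On a rough Ricci flow, at every regular time,
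\[\dot g=-2\Ric_f,\qquad-Lg\le\Ric_f\le Lg,\qquad
|\nabla f|^2\le N_0(L-K)\qquad\text{a.e.}\]
\end{proposition}

\begin{proof}
Harmonic functions are of class $W^{3,p}_\loc$ in the charts above, so $\Ric_f$
is a well defined tensor. Since $\kappa>0$ is arbitrary,
Proposition~\ref{prop:sub} gives $\dot g+2\Ric_f\le0$.

For the opposite inequality let $\phi,\varphi\in C_c^\infty(\Omega)$ with
$\varphi\ge0$. By Lemma~\ref{lem:freeze},
$P_{t,s}\phi=\phi+\tau\Delta\phi+o(\tau)$ uniformly. By convexity,
\begin{align*}
\int\varphi\,\Gamma(P_{t,s}\phi)\d\m
&\ge\int\varphi\big[\Gamma(\phi)+2\Gamma(\phi,P_{t,s}\phi-\phi)\big]\d\m\\
&=\int\big[\varphi\Gamma(\phi)-2\tau\Delta\phi\,\dv(\varphi\nabla\phi)\big]\d\m
+o(\tau).
\end{align*}
On the other hand, $\Gamma(\phi)$ is Lipschitz, and
$(\Gamma_s(\phi)-\Gamma(\phi))/\tau\to\dot g(\nabla\phi,\nabla\phi)$ in $L^2$.
Lemma~\ref{lem:freeze} and the strong convergence $P_{t,s}\to\id$ give
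\[\int\varphi\,P_{t,s}\Gamma_s(\phi)\d\m=\int\big[\varphi\Gamma(\phi)
-\tau\Gamma(\varphi,\Gamma(\phi))+\tau\varphi\,\dot g(\nabla\phi,\nabla\phi)\big]
\d\m+o(\tau).\]
By \eqref{eq:grad} and \eqref{eq:bochner},
$2|\Hess\phi|^2+(2\Ric_f+\dot g)(\nabla\phi,\nabla\phi)\ge0$ a.e. Choosing jets
with $\Hess\phi=0$ as before, we get $\dot g+2\Ric_f\ge0$. The two bounds
follow from $-2Lg\le\dot g\le2Lg$ and \eqref{eq:twosided}.
\end{proof}

\section{Smoothness of rough Ricci flows}\label{sec:smooth}

\subsection{Time-dependent harmonic charts}

Consider a rough Ricci flow and \emph{any} point $(t_0,x_0)\in I\times X$.
Given $\eps>0$, take a harmonic chart centred at $x_0$ at a regular time $t_1$
with $L|t_1-t_0|$ much smaller than $\eps$. Normalise it linearly, rescale the
flow parabolically by a large factor, and multiply the measures by a constant.
By (A) we obtain a chart $B_2\subset\R^n$ and an open interval $J\ni t_0$ such
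that, writing $\m_t=\sigma_t\d x$,
\begin{equation}\label{eq:close}
|g_t-\mathrm{Id}|+|\sigma_t-1|\le\eps\quad\text{on }B_2\text{ for all }t\in J,
\end{equation}
and $|\Ric_{f_t}|\le1$ for regular $t$. The density $\sigma$ is Lipschitz in
$(t,x)$. We call this the \emph{fixed chart}. In this subsection, balls are
Euclidean balls in it.

Let $\psi_t$ be the $\Delta_t$-harmonic map on $B_1$ with boundary values
$\id$, and let $G_t^{ij}=\Gamma_t(\psi_t^i,\psi_t^j)$.

\begin{lemma}\label{lem:radius}
If $\eps\le\eps(n)$, then the maps $\psi_t$, $t\in J$, are uniformly
bi-Lipschitz on $B_{1/2}$, and $|G_t-\mathrm{Id}|+\frac12|\nabla G_t|\le\frac1{10}$
there. Moreover $|\psi_t-\psi_s|\le C|t-s|$ on $B_{1/4}$.
\end{lemma}

\begin{proof}
Let $t$ be regular. Call a ball $B_r(x)\subset B_2$ \emph{good} if it carries
an injective harmonic map to $\R^n$ whose Gram matrix satisfies
$|G-\mathrm{Id}|+r|\nabla G|\le\frac1{10}$. Balls contained in good balls are
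good.

\emph{Claim.} Suppose that $B_\rho(x)\subset B_1$ and that $B_{\rho/100}(y)$ is
good for all $y\in B_{3\rho/4}(x)$. Then the harmonic map $\psi$ on $B_\rho(x)$
with boundary values $\id$ is $C(n)$-bi-Lipschitz on $B_{\rho/2}(x)$ and makes
this ball good.

By scaling, assume $B_\rho(x)=B_1$. The energy estimate and \eqref{eq:close}
give
\[\|\psi-\id\|_{W^{1,2}}+\|G-\mathrm{Id}\|_{L^1}\le C\eps,\]
where $G$ is the Gram matrix of $\psi$. The map on a good ball $B_{1/100}(y)$
is a harmonic chart and is locally $2$-bi-Lipschitz. So its image contains the
ball of radius $1/200$ around the image of $y$. In this chart the metric is
bounded in $C^1$, and \eqref{eq:bochner} reads
$\Delta g^{ij}=2\langle\Hess x^i,\Hess x^j\rangle+2\Ric_f^{ij}$. Interior
estimates therefore bound the metric in $C^{1,1/2}$. As $\psi$ is bounded by
the maximum principle, they also bound $\psi$ in $C^{2,1/2}$ and $G$ in
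$C^{1,1/2}$. All these bounds depend only on $n$. By interpolation,
$|\psi-\id|+|G-\mathrm{Id}|+|\nabla G|$ tends to $0$ uniformly on $B_{2/3}$ as
$\eps\to0$. The $C^2$ bound then makes $\psi$ bi-Lipschitz on balls of a radius
$c(n)$, and closeness to $\id$ makes it bi-Lipschitz on $B_{1/2}$. This proves
the claim.

Now suppose that $B_{\lambda(1-|x|)}(x)$ is good for all $x\in B_1$. By
Proposition~\ref{prop:sub} and compactness, this holds for some $\lambda>0$. If
$\lambda\le1/25$, the claim applies with $\rho=25\lambda(1-|x|)$, since
$1-|y|\ge(1-|x|)/4$ on $B_{3\rho/4}(x)$. So we may replace $\lambda$ by
$25\lambda/2$. After finitely many steps we reach $\lambda=1/25$. The claim
with $x=0$, $\rho=1$ gives the first assertion for regular $t$.

With $A_t=\sigma_tg_t^{-1}$ we have, in the fixed chart,
\[\partial_i\big(A_t^{ij}\partial_j(\psi_t-\psi_s)\big)
=\partial_i\big((A_s-A_t)^{ij}\partial_j\psi_s\big),\qquad
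|A_t-A_s|\le C|t-s| .\]
Hence $\|\psi_t-\psi_s\|_{W^{1,2}}\le C|t-s|$, and the first assertion extends
to all $t\in J$. As $\partial\psi_s$ is bounded on $B_{1/2}$, the second
follows from the local boundedness estimate \cite[Theorem~8.17]{GT}.
\end{proof}

Thus $\Psi(t,x)=(t,\psi_t(x))$ is a bi-Lipschitz change of space-time
coordinates on $J\times B_{1/4}$. We call $(t,y)=\Psi(t,x)$ the \emph{moving
chart}. The matrix $G$ is Lipschitz in space and $L^1$-continuous in time, so
it is jointly continuous. The density $\tilde\sigma_t$ of $\m_t$ in the moving
chart is bounded above and below. By \eqref{eq:harm} it is Lipschitz in $y$,
uniformly in $t$.

\subsection{Caloric charts}

Let $\Box=\partial_t-\Delta_t$. For $w$ with $w,|\nabla w|\in L^2_\loc$, the
equation $\Box w=F$ is understood weakly: in the fixed chart,
\[\iint\big[-w\,\partial_t(\varphi\sigma)+\Gamma_t(w,\varphi)\sigma\big]\d x\d t
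=\iint F\varphi\sigma\d x\d t\]
for all compactly supported Lipschitz $\varphi$. This does not depend on the
choice of fixed chart. In the moving chart,
\begin{equation}\label{eq:box}
\Box=\partial_t+\xi^i\partial_i-G^{ij}\partial_i\partial_j,\qquad
\xi=(\partial_t\psi)\circ\Psi^{-1}\in L^\infty .
\end{equation}
For Lipschitz $w$ this follows from the chain rule and \eqref{eq:harm}. It
extends by mollification to weak solutions with $F\in L^2_\loc$. Indeed, these
satisfy $w\in L^2_tW^{1,2}_x$ and $\partial_tw\in L^2_tW^{-1,2}_x$ locally, and
$\Psi$ preserves both spaces because its Jacobian is Lipschitz in space.

Let $\mathcal W$ be the class of functions whose first time derivative and
first two space derivatives lie in $L^p_\loc$ for all $p<\infty$. Such
functions and their spatial gradients are H\"older continuous. The operator
\eqref{eq:box} has bounded drift, and its leading coefficients are continuous
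and Lipschitz in space. So parabolic $L^p$ theory gives, in the moving chart,
\begin{equation}\label{eq:Lp}
\Box w\in L^p_\loc\text{ for all }p<\infty\quad\Longrightarrow\quad
w\in\mathcal W .
\end{equation}

Solve $\Box u^i=0$ on a parabolic cylinder of radius $r$ centred at
$\Psi(t_0,x_0)$, with $u^i=y^i$ on its parabolic boundary. Since
$\Box(u-y)=-\xi$, the $L^p$ estimates and scaling give
$|\partial_yu-\mathrm{Id}|\le Cr$. For small $r$, $(t,u)$ is therefore a system
of coordinates near $(t_0,x_0)$, which we call a \emph{caloric chart}.
Mollifying $u$ shows that the inverse change of coordinates is in $\mathcal W$,
that both changes preserve $\mathcal W$, and that the chain rule holds. In
particular, in the caloric chart,
\begin{equation}\label{eq:boxcal}
\Box=\partial_t-\hat g^{kl}\partial_k\partial_l\quad\text{on }\mathcal W,
\qquad\hat g^{kl}=\Gamma_t(u^k,u^l).
\end{equation}

\begin{proposition}\label{prop:smooth}
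The functions $\hat g^{ij}$ are smooth in the caloric chart and satisfy
\begin{equation}\label{eq:deturck}
\Box\hat g^{ij}=-2\langle\Hess u^i,\Hess u^j\rangle .
\end{equation}
The transition maps between caloric charts are smooth.
\end{proposition}

\begin{proof}
Let $w$ be a linear combination of the $u^i$, let $\varphi$ be a test function,
and put $a_t(v,v')=\int\varphi_t\Gamma_t(v,v')\d\m_t$. Then
\begin{multline*}
a_{t+h}(w_{t+h},w_{t+h})-a_t(w_t,w_t)\\
=a_{t+h}(w_{t+h},w_{t+h}-w_t)+a_t(w_t,w_{t+h}-w_t)+(a_{t+h}-a_t)(w_{t+h},w_t).
\end{multline*}
Integrate by parts in the first two terms on the right, integrate in $t$,
divide by $h$ and let $h\to0$. Since $\partial_tw=\Delta_tw\in L^2_\loc$, we
obtain in the fixed chart
\[0=-2\iint\Delta_tw\,\dv(\varphi\nabla w)\d\m_t\d t
+\iint\partial_t(\varphi\sigma g^{ij})\,\partial_iw\,\partial_jw\d x\d t .\]
By Proposition~\ref{prop:eq}, $\partial_tg^{ij}=2\Ric_f^{ij}$ a.e. With
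\eqref{eq:bochner}, the last display becomes the weak form of
$\Box\Gamma_t(w)=-2|\Hess w|^2$. Polarisation gives \eqref{eq:deturck}.

By \eqref{eq:Lp}, $\hat g\in\mathcal W$. In the caloric chart,
\eqref{eq:deturck} reads
\[\partial_t\hat g^{ij}-\hat g^{kl}\partial_k\partial_l\hat g^{ij}
=-2\hat g^{ka}\hat g^{lb}\,\hat\Gamma^i_{kl}\hat\Gamma^j_{ab},\]
where $\hat\Gamma^i_{kl}$ are the Christoffel symbols of $\hat g$. As $\hat g$
and its spatial derivatives are H\"older continuous, iterating the Schauder
estimates shows that $\hat g$ is smooth. By \eqref{eq:Lp} and
\eqref{eq:boxcal}, every weak solution of $\Box w=0$ is then smooth in this
chart. This applies to the coordinates of any other caloric chart.
\end{proof}

\subsection{Classification of rough Ricci flows}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). The caloric charts make $I\times X$ a smooth manifold on which $t$
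is a submersion, and the metrics $g_t$ form a smooth metric on its fibres. By
(R1), $d_t$ is the distance of $g_t$ for every $t$.

\emph{The weight.} Write $\m_t=e^{-f_t}\vol_{g_t}$. In the moving chart
$e^{-f}=\tilde\sigma\sqrt{\det G}$, so $f_t$ is locally Lipschitz, locally
uniformly in $t$. As $t\mapsto\m_t$ is continuous, $f$ is continuous. For a.e.\
$t$, the map from the moving to the caloric chart is a $W^{2,p}$ isometry
between $W^{2,p}$ metrics. It is then $W^{3,p}$, by the transformation law of
the Christoffel symbols. So $\Hess f_t=\Ric_{f_t}-\Ric_{g_t}$ holds in the
caloric chart, and Proposition~\ref{prop:eq} bounds it locally uniformly. By
continuity, for every $t$ we have $f_t\in C^{1,1}_\loc$ locally uniformly and
$|\nabla f_t|^2\le N_0(L-K)$. In particular $\nabla f$ is jointly continuous.

\emph{The Ricci flow.} Let $\Delta_{g_t}$ be the Laplace--Beltrami operator and
put $Z=\Box+\Delta_{g_t}$. By \eqref{eq:boxcal}, $Z$ is a globally defined
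smooth vector field with $Zt=1$. For smooth $w$ the classical Bochner formula
gives
\begin{equation}\label{eq:parabolic}
\Box|\nabla w|^2=2\langle\nabla w,\nabla\Box w\rangle-2|\Hess w|^2
-(\mathcal L_Zg+2\Ric_g)(\nabla w,\nabla w).
\end{equation}
Comparing with \eqref{eq:deturck}, we find $\mathcal L_Zg=-2\Ric_g$.

For smooth $w$, the derivative along the lines $t\mapsto(t,x)$ is a.e.\ equal
to $\Box w+\Delta_tw=Zw-\langle\nabla f,\nabla w\rangle$. This is continuous,
so every such line is an integral curve of $Z-\nabla f$. The function
$(t,x)\mapsto d_{t_0}(x_0,x)$ is constant on these lines. Since $|\nabla f|$ is
bounded, it grows along integral curves of $Z$ at a rate that is bounded on
bounded time intervals. As $X$ is proper, these curves exist on all of $I$. Let
$M=\{t_0\}\times X$, and let $\Phi_t(x)$ be the point where the integral curve
of $Z$ through $(t,x)$ meets $M$. Then $(t,x)\mapsto(t,\Phi_t(x))$ is a
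diffeomorphism onto $I\times M$ which takes $Z$ to $\partial_t$. This gives
(ii).

\emph{The converse.} Assume (ii) with $X$ compact. If $w$ is a smooth solution
of $\partial_tw=\Delta_{g_t}w$ on $M$, then $u_t=w_t\circ\Phi_t$ satisfies
\[\partial_tu_t=\big(\Delta_{g_t}w_t-\langle\nabla f_t,\nabla w_t\rangle\big)
\circ\Phi_t=\Delta_tu_t .\]
By uniqueness, the isometries $\Phi_t$ intertwine the heat propagator of $X$
with that of the unweighted Ricci flow $(M,g_t)$. The latter is a rough Ricci
flow on every relatively compact subinterval, by \cite[Theorem~1.1]{ELS}. The
definition involves only distances and propagators, so (i) follows.
\end{proof}

\subsection{Non-collapsed flows}

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
Use Theorem~\ref{thm:main} to identify $I\times X$ with $I\times M$, so that
$\Box=\partial_t-\Delta_{g_t}$, and fix $t$. We argue by Kantorovich duality,
as in \cite[Section~4]{ELS}. If $w$ is smooth with compact support, then
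$\Delta_tw_t$ is continuous, and Lemma~\ref{lem:freeze} gives
\begin{equation}\label{eq:expand}
P_{t,s}w_s=w_t-\tau(\Box w)_t+o(\tau)\qquad\text{uniformly}.
\end{equation}
Let $\phi\in C_c^\infty(M)$ and
$\phi^h_s(y)=\inf_x[\phi(x)+d_{g_s}^2(x,y)/2h]$. For small $h\ge0$ and $s$ near
$t$ this function is given by characteristics, cf.\ \cite[Lemma~A.1]{ELS}. So
it is smooth in $(h,s,y)$ with compact spatial support, $\phi^0_s=\phi$, and
$\partial_h\phi^h=-\frac12|\nabla\phi^h|^2$. Let $\mu$ be a probability measure
with smooth compactly supported density with respect to $\vol_{g_t}$, and let
$\nu_h=\exp(h\nabla\phi)_\#\mu$, computed with $g_t$. Then
\[\frac1{2h}W_s^2(\ap\mu,\ap\nu_h)\ge\int P_{t,s}\phi^h_s\d\nu_h
-\int P_{t,s}\phi\d\mu,\]
with equality at $s=t$.

The densities of $\hat P_{t,r}\mu$ and $\hat P_{t,r}\nu_h$ are uniformly
bounded and have Gaussian tails. As $r\nearrow t$ they converge weakly in
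$L^2$, and hence strongly by \eqref{eq:L2}. So their entropies converge. Now
\eqref{eq:Nsuper} and \eqref{eq:expand} give
\[\frac1{Nh}\big[\ent_t(\nu_h)-\ent_t(\mu)\big]^2
\le\int\Box\phi^h\d\nu_h-\int\Box\phi\d\mu .\]
Divide by $h$ and let $h\to0$. Using \eqref{eq:parabolic}, we get
\[\frac1N\Big(\int\Delta_t\phi\d\mu\Big)^2
\le\int\Big[\langle\nabla\phi,\nabla\Box\phi\rangle
-\tfrac12\Box|\nabla\phi|^2\Big]\d\mu=\int|\Hess\phi|^2\d\mu .\]
Letting $\mu$ concentrate at a point, we obtain
$(\Delta_{g_t}\phi-\langle\nabla f_t,\nabla\phi\rangle)^2\le N|\Hess\phi|^2$
everywhere. Jets with $\Hess\phi=0$ give $\nabla f_t=0$, and jets with
$\Hess\phi=g_t$ give $n\le N$. Hence $f_t$ is constant on $M$, and $\Phi_t$
does not depend on $t$.
\end{proof}

\section{A counterexample for weak Ricci flows}\label{sec:weak}

Let $M=\mathbb S^n$ with $4\le n<N<\infty$, and write
$\Ric_{N,f}=\Ric_f-\frac1{N-n}df\otimes df$. Consider pairs $(g,f)$ of a
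continuous Riemannian metric and a Borel function $f:M\to[0,1]$, modulo null
sets. They form a complete metric space for the distance
\[\sup_{v\ne0}\Big|\log\frac{g(v,v)}{g'(v,v)}\Big|+\|f-f'\|_{L^1}.\]
Let $\mathcal C$ be the set of smooth pairs with $\sec_g>0$, $\Ric_{N,f}>0$ and
$f<1$, and let $\overline{\mathcal C}$ be its closure. By stability \cite{EKS},
$(M,d_g,e^{-f}\vol_g)$ is $\rcd(0,N)$ for all
$(g,f)\in\overline{\mathcal C}$. In particular, Wasserstein geodesics between
measures of finite entropy are unique \cite{RS}, and the entropy is convex
along them.

Let $V_0,V_1$ be non-empty open sets with disjoint closures and let $\eta>0$.
Let $\mathcal O(V_0,V_1,\eta)$ be the set of pairs in $\overline{\mathcal C}$
which admit a Wasserstein geodesic of finite entropy with
$\operatorname{spt}\mu^i\subset V_i$ and
\begin{equation}\label{eq:defect}
\ent(\mu^0)+\ent(\mu^1)-2\ent(\mu^{1/2})<\eta .
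\end{equation}
This set is open. Indeed, keep $\mu^0,\mu^1$ fixed along a convergent sequence
of pairs. Their entropies converge, their midpoints converge weakly by
uniqueness, and the relative entropy is jointly lower semicontinuous. The next
two lemmas show that it is dense.

Both use Fermi coordinates $(z,x)\in\R\times\R^{n-1}$ along a geodesic. If
$g_0$ is the Euclidean metric of these coordinates, then $g-g_0=O(|x|^2)$, the
Christoffel symbols are $O(|x|)$, and
$g_{zz}=1-\Rm(\partial_z,x,x,\partial_z)+O(|x|^3)$.

\begin{lemma}\label{lem:weight}
Let $(g,f)\in\mathcal C$ and let $\gamma:[0,\ell]\to M$ be a minimising unit
speed geodesic. Arbitrarily close to $(g,f)$ there is $(g_1,f_1)\in\mathcal C$
for which $\gamma$ is still a minimising unit speed geodesic and $df_1=0$ at
every point of $\gamma$.
\end{lemma}

\begin{proof}
Extend $\gamma$ slightly and take Fermi coordinates. Let $k(z)\ge0$ be smooth
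and convex, with zero set $[0,\ell]$. For $\rho\in(0,1)$ put
\[R=\big(|x|^2+k(z)^2+\rho^2\big)^{1/2},\]
and let $S$ be the coordinate Hessian of $R$. Below, constants do not depend on
$\rho$ or on the small parameter $\delta$. We have $|dR|\le C$,
$0\le S\le Cg/R$ and $\Hess_gR=S+O(R)$. Moreover $S=g_0/R$ on the
$x$-directions orthogonal to $x$. These span a space of dimension at least
$n-2\ge2$.

\emph{The metric.} Let $\chi$ be a fixed cut-off equal to $1$ on a small
neighbourhood $\mathcal N$ of $\gamma$. Put $\phi=\delta\chi R$ and
$g_1=g+d\phi\otimes d\phi$. Then $g_1\ge g$, with equality on $\gamma$, so
$\gamma$ remains minimising. Since $g_1$ is the metric of the graph of $\phi$
in $M\times\R$, we have, with $H=\Hess_g\phi$,
\begin{align*}
\Rm_{g_1}(v,w,w,v)&=\Rm_g(v,w,w,v)+\frac{H(v,v)H(w,w)-H(v,w)^2}{1+|d\phi|^2},\\
\Hess_{g_1}u&=\Hess_gu-\frac{\langle du,d\phi\rangle}{1+|d\phi|^2}\,H .
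\end{align*}
Outside $\mathcal N$ the change of metric is $O(\delta^2)$ in $C^2$, and the
weight will not be changed. So we work in $\mathcal N$. There
$H=\delta(S+O(R))$, and replacing $H$ by $\delta S$ in the curvature formula
causes an error $O(\delta^2)$. As $S\ge0$, we get $\sec_{g_1}>0$ for small
$\delta$. With respect to $g_1$, the form $S$ has at least two eigenvalues
$\ge1/(2R)$, so $(\operatorname{tr}S)S-S^2\ge S/(2R)$. Hence
\begin{equation}\label{eq:cone}
\begin{gathered}
\Ric_{g_1}\ge\Ric_g+\frac{\delta^2S}{4R}-C\delta^2g,\qquad
\Hess_{g_1}R\le S+CRg,\\
\Hess_{g_1}f\ge\Hess_gf-C\delta^2(S+g)
\ge\Hess_gf-\frac{\delta^2S}{8R}-C'\delta^2g .
\end{gathered}
\end{equation}

\emph{The weight.} Fix a smooth, concave, non-decreasing function $\omega$ on
$(0,\infty)$ with $\omega(R)=\log R+\text{const}$ near $0$ and $\omega(R)=0$
for $R\ge R_0$. Here $R_0$ is so small that
$\{|x|^2+k^2\le R_0^2\}\Subset\mathcal N$. Then $\omega'\le C/R$ and
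$-\omega''\ge(\omega')^2-C$. Fix $c\in(\max f,1)$ and put, for small $\rho$,
\[\alpha=1/|\omega(\rho)|,\qquad\lambda=1+\alpha\,\omega(R)\in[0,1],\qquad
F=c-f,\qquad f_1=c-\lambda F .\]
Then $f\le f_1\le c$ and $f_1=c$ on $\gamma$, so $df_1=0$ there. As $\rho\to0$
we have $\alpha\to0$ and $f_1\to f$ in $L^1$. We compute
\begin{gather*}
df_1=\lambda\,df-F\,d\lambda,\qquad
\Hess_{g_1}f_1=\lambda\Hess_{g_1}f+df\otimes d\lambda+d\lambda\otimes df
-F\Hess_{g_1}\lambda,\\
-F\Hess_{g_1}\lambda\ge\frac{\min F}\alpha\,d\lambda\otimes d\lambda
-C\alpha\Big(\frac SR+g\Big).
\end{gather*}
There is a constant $\kappa>0$, depending only on $(g,f)$, such that
\[\Ric_g+\lambda\Hess_gf-\frac{\lambda^2df\otimes df}{N-n}
\ge(1-\lambda)\Ric_g+\lambda\Ric_{N,f}\ge2\kappa g .\]
The remaining products of $d\lambda$ with $df$ or with itself are at least
$-\kappa g-C\,d\lambda\otimes d\lambda$. With \eqref{eq:cone}, the $N$-Ricci
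tensor of $(g_1,f_1)$ is therefore at least
\[\big(\kappa-C\delta^2-C\alpha\big)g
+\Big(\frac{\delta^2}8-C\alpha\Big)\frac SR
+\Big(\frac{\min F}\alpha-C\Big)d\lambda\otimes d\lambda .\]
This is positive if first $\delta$ and then $\rho$ is chosen small.
\end{proof}

\begin{lemma}\label{lem:dense}
The set $\mathcal O(V_0,V_1,\eta)$ is dense in $\overline{\mathcal C}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:weight}, it suffices to approximate a pair
$(g,f)\in\mathcal C$ with a minimising geodesic $\gamma:[0,\ell]\to M$ from
$V_0$ to $V_1$ on which $f=c$ and $df=0$. Choose $0<z_0<z_1<\ell$ with
$p=\gamma(z_0)\in V_0$ and $q=\gamma(z_1)\in V_1$.

\emph{Step 1: Flattening.} Take Fermi coordinates for $g$, and put
$r=(|x|^2+k(z)^2)^{1/2}$, where $k$ now has zero set $[z_0,z_1]$. Let $\chi_0$
be a smooth function with values in $[0,1]$, equal to $0$ on $(-\infty,1]$ and
to $1$ on $[2,\infty)$. For small $\beta>0$ let
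$\chi=\chi_0(\log r/\log\beta)$. Then $\chi$ is supported in $\{r\le\beta\}$,
equals $1$ near $\gamma([z_0,z_1])$, and satisfies
$r|\partial\chi|+r^2|\partial^2\chi|\le C/|\log\beta|$. For $\theta\in(0,1)$
set
\[g_2=g+\theta\chi\,(g_0-g),\qquad f_2=f+\theta\chi\,(c-f).\]
Both $g-g_0$ and $f-c$ vanish to second order on $\gamma$. Hence, as
$\beta\to0$, we have $(g_2,f_2)\to(g,f)$, and the tensors $\Rm$ and
$\Ric_{N,f}$ of the new pair equal $1-\theta\chi$ times the old ones up to a
uniform error $o(1)$. So $(g_2,f_2)\in\mathcal C$ for $\beta\le\beta(\theta)$.
Along $\gamma([z_0,z_1])$ the curvature tensor of $g_2$ is exactly
$(1-\theta)\Rm_g$.

\emph{Step 2: $\gamma$ is still minimising.} The function
$b=d_g(\gamma(0),\cdot)$ is smooth near $\gamma([z_0,z_1])$, with
$\nabla b=\partial_z+O(|x|)$. Therefore
\[|db|_{g_2}^2=1-\theta\chi\big[\Rm_g(\partial_z,x,x,\partial_z)+O(|x|^3)\big]
\le1\]
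for small $\beta$, because $\sec_g>0$. So $b$ is $1$-Lipschitz for $g_2$, and
$\gamma$ minimises on $[0,\ell]$. In particular $q$ is not a cut point of $p$.

\emph{Step 3: The transport.} We now work with $(g_2,f_2)$. Parametrise the
geodesic from $p$ to $q$ on $[0,1]$. Its Jacobi equation is
$J''+(1-\theta)\mathsf RJ=0$, with $\mathsf R$ independent of $\theta$ and
$\beta$. Let $J$ be the matrix solution with $J(0)=\mathrm{Id}$ and $J'(0)=0$.
Fix $\theta$, before choosing $\beta$, so close to $1$ that
$\Hess d_q^2(p)>0$, that $J$ is invertible on $[0,1]$, and that
\[2\log\det J(\tfrac12)-\log\det J(1)<\eta .\]
Let $\phi$ be smooth with $\nabla\phi(p)=\exp_p^{-1}q$ and $\Hess\phi(p)=0$,
and put $T_a=\exp(a\nabla\phi)$. For $y$ near $q$, the function
$\phi+d_y^2/2$ is strictly convex on a fixed small ball around $p$. If
$y=T_1(x)$ with $x$ near $p$, it has a critical point, and hence its minimum,
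at $x$. So the graph of $T_1$ over a small ball $B\ni p$ is cyclically
monotone. If $\mu^0$ is the normalised reference measure on $B$, then
$\mu^a=(T_a)_\#\mu^0$ is a Wasserstein geodesic. Since $f_2$ is constant on
$\gamma$, we have $\ent(\mu^a)-\ent(\mu^0)\to-\log\det J(a)$ as $B$ shrinks to
$p$. This gives \eqref{eq:defect}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Intersect the sets $\mathcal O(V_0,V_1,1/j)$ over $j\in\mathbb N$ and all
$V_0,V_1$ with disjoint closures from a countable base. By Baire's theorem the
intersection is dense in $\overline{\mathcal C}$. The pairs with $f$ not a.e.\
constant form an open set, which contains the round metric with a $C^2$-small
non-constant weight. Choose $(g,f)$ in the intersection and close to that pair.
As $g$ is continuous, $\mathcal H^n_{d_g}=\vol_g$. So $e^{-f}\vol_g$ is not a
multiple of any Hausdorff measure.

It remains to verify \eqref{eq:weak}, which we do for the cover $\{M\}$. Given
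$V_0,V_1$ and $\eps$, choose basic sets $V_i'\Subset V_i$ at distance $l>0$
from each other. Choose $\lambda\in(0,\frac14)$ such that the closed
$\lambda\operatorname{diam}(M)$-neighbourhood of $V_i'$ lies in $V_i$. Take a
geodesic from $V_0'$ to $V_1'$ satisfying \eqref{eq:defect} with
$\eta\le\eps\lambda l^2/4$. The function $e(a)=\ent(\mu^a)$ is convex and
continuous, so
\[\eta>\int_0^{1/2}\big[e'(1-a)-e'(a)\big]\d a
\ge\lambda\big[e'((1-\lambda)-)-e'(\lambda+)\big].\]
The restriction of the geodesic to $[\lambda,1-\lambda]$ has endpoints
supported in $V_0$ and $V_1$, at Wasserstein distance at least $l/2$.
Reparametrised on $[0,1]$, it satisfies \eqref{eq:weak}.
\end{proof}

\end{document}
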